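\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pbm}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Non-inscribable neighborly polytopes]{Non-inscribable neighborly polytopes in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonska and Padrol asked whether every neighborly polytope of even dimension can be realized with all its vertices on a sphere. We show that the answer is negative in every even dimension $d\geq 4$, and that it remains negative for any fixed smooth convex surface of positive curvature.
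\end{abstract}

\maketitle

\section{Introduction}

A $d$-dimensional convex polytope is called \emph{neighborly} (see, for example, \cite{Sh}) if every set of at most $d/2$ of its vertices is the vertex set of a face. Thus, a $4$-polytope is neighborly when its graph is complete. A polytope is \emph{inscribable} if some combinatorially equivalent polytope has all its vertices on a sphere. Steinitz \cite{St} found the first polytopes that are not inscribable, and the inscribable $3$-polytopes were characterized by Hodgson, Rivin and Smith \cite{HRS}. No such characterization is available in higher dimensions.

The classical example of a neighborly polytope is the cyclic polytope. For $d=2k$ it is the convex hull of finitely many points of the curve
\[
t\mapsto(\cos t,\sin t,\dots,\cos kt,\sin kt).
\]
This curve lies on a sphere, so the cyclic polytope is inscribable. Gonska and Padrol \cite{GP} proved that the same is true of a family of $n^{\lfloor d/2\rfloor n(1-o(1))}$ labeled neighborly $d$-polytopes with $n$ vertices, constructed in \cite{Pa}. These can even be inscribed in every smooth strictly convex body. This led to the following question, which was repeated in \cite[Question 6]{PZ} and \cite[Question 8.5]{CP}.

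\begin{pbm}[\cite{GP}]\label{GPP}
Is every (even-dimensional) neighborly polytope inscribable?
\end{pbm}

Firsching \cite{Fi} inscribed, by computer, all neighborly polytopes of dimensions $4$ and $6$ with at most $11$ vertices. He conjectured that, more generally, every simplicial polytope with a complete graph is inscribable. The standard obstructions give no information about these polytopes. They need a large independent set in the graph \cite{St,PZ}, or stacked vertices \cite{GZ}, or faces that are not simplices \cite{DLL}.

We answer Problem \ref{GPP} in the negative for every even $d\geq4$, see Corollary \ref{answer}. In particular, Firsching's conjecture fails already for $4$-polytopes. In fact, Theorem \ref{main} shows that a fixed positive fraction of the vertices can be forced off every sphere, and it applies to any fixed smooth convex surface of positive curvature as well. A consequence for Delaunay triangulations is given in Corollary \ref{delaunay}.

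By a theorem of Shemer \cite{Sh}, the faces of an even-dimensional neighborly polytope determine the order type of its vertices. Chen and Padrol \cite{CP} used this to show that large cyclic polytopes cannot be circumscribed. We use it to compare groups of five vertices, which we call \emph{sites}, with a common \emph{frame} of other vertices, see Proposition \ref{construction}. On a sphere, every site prevents two prescribed frame points from being close to each other, in a sense made precise in Proposition \ref{onesite}. On the other hand, a large frame always has two close points, and Proposition \ref{stable} provides a site that is responsible for this very pair.

\section{Neighborly configurations}

Throughout the paper $d\geq4$ is even. We identify a point $w\in\R^d$ with the vector $(1,w)\in\R^{d+1}$, so that affine functions become linear. Conversely, every vector with positive first coordinate represents a point. The expression $|v-w|$ always denotes the Euclidean distance between two points of $\R^d$.

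A configuration of at least $d+2$ points is in \emph{general position} if any $d+1$ of them are linearly independent. Then any $d+2$ of them satisfy a linear dependency that is unique up to a factor and has no zero coefficients. Its sign pattern, taken up to a global sign, is called a \emph{circuit}. A circuit is \emph{balanced} if it has $d/2+1$ signs of each kind. The following criterion is well known, cf.\ \cite[Section 9.4]{OM}.

\begin{prop}\label{balanced}
If $X$ is in general position and all its circuits are balanced, then $X$ is the vertex set of a neighborly $d$-polytope.
\end{prop}

\begin{proof}
Suppose that no linear function vanishes on $F\subseteq X$ and is positive on $X\setminus F$. By the Farkas lemma, $X$ has a nonzero dependency whose negative coefficients all belong to $F$. Every nonzero dependency contains a circuit with the same signs. Hence $|F|\geq d/2+1$.
\end{proof}

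\begin{thm}[Shemer \cite{Sh}, see also \cite{Stu}]\label{rigid}
The vertices of a neighborly polytope of even dimension are in general position. If a bijection between the vertex sets of two such polytopes induces an isomorphism of their face lattices, then it preserves all circuits.
\end{thm}

A sequence of vectors in $\R^{d+1}$ is \emph{alternating} if all determinants of $d+1$ of its members, taken in their order, have the same nonzero sign. Equivalently, it is in general position and the signs in every circuit alternate. By the Vandermonde formula, this holds for the points of the moment curve
\[
\gamma(t)=(1,t,\dots,t^d),
\]
listed by increasing $t$.

\subsection{Frames and sites}

\begin{df}\label{scheme}
A \emph{scheme} consists of a finite set $Z\subseteq\R$, called the \emph{frame}, and a finite linearly ordered set of \emph{sites}. Each site $\sigma$ is equipped with five real numbers $A_\sigma$, $B_\sigma<C_\sigma$ and $e_\sigma<f_\sigma$. These numbers and the elements of $Z$ are called \emph{nodes}. We require that
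\begin{enumerate}
\item[(1)] all nodes are distinct;
\item[(2)] no node lies between $B_\sigma$ and $C_\sigma$, or between $e_\sigma$ and $f_\sigma$;
\item[(3)] the numbers $e_\sigma$ exceed all elements of $Z$ and increase with $\sigma$.
\end{enumerate}
\end{df}

We drop the index $\sigma$ when only one site is involved. At a given site, every triple $i<j<k$ in $\{0,1,2,3,4\}$ receives a \emph{label}. The label of the triples $012$ and $234$ is the node $A$, and the label of the other eight triples is the node $B$. For $S\subseteq Z$ and $s\in S$ we write
\[
L^S_s(t)=\prod_{s'\in S\setminus\{s\}}\frac{t-s'}{s-s'}.
\]

\begin{df}\label{realization}
A \emph{realization} of a scheme is a configuration in general position in $\R^d$ that has one point for every $s\in Z$, again denoted by $s$, and five points $x_0,\dots,x_4$ for every site $\sigma$. With the notation $a_\sigma=x_1$ and $b_\sigma=x_3$, it has to satisfy the following conditions.
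\begin{enumerate}
\item[(i)] The frame points in their order, followed by the pairs $a_\sigma,b_\sigma$ in the order of the sites, form an alternating sequence.
\item[(ii)] For every site, every triple $i<j<k$ with label $X$, and every $S\subseteq Z$ with $|S|=d-1$, there is a relation
\[
\lambda_ix_i-\lambda_jx_j+\lambda_kx_k=\sum_{s\in S}c_s\,s
\]
in which $\lambda_i,\lambda_j,\lambda_k>0$ and $\sign c_s=\sign L^S_s(X)$ for all $s\in S$.
\end{enumerate}
\end{df}

Both conditions depend only on the circuits of the configuration. They are also preserved when some frame points and some sites are deleted.

\begin{prop}\label{construction}
Every scheme with $|Z|\geq d+2$ has a realization that is the vertex set of a neighborly $d$-polytope.
\end{prop}

\begin{proof}
As in the sewing constructions of \cite{Sh,Pa}, we use perturbations of different orders of magnitude. Represent $s\in Z$ by $\gamma(s)$. At each site put $\ell_j=(4-j)\gamma(e)+j\gamma(f)$ and, for a small $\eps>0$,
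\[
\begin{aligned}
x_0&=\ell_0+\eps\gamma(B)+\eps^2\gamma(A),\\
x_1&=\ell_1,\\
x_2&=\ell_2-\eps\gamma(B),\\
x_3&=\ell_3,\\
x_4&=\ell_4+\eps\gamma(B)+\eps^2\gamma(A)+\eps^3\gamma(C).
\end{aligned}
\]
These vectors have positive first coordinates, and normalizing them does not change any signs.

Each $\ell_j$ is a nonnegative combination of $\gamma(e)$ and $\gamma(f)$. For $i<j$, the product $\ell_i\wedge\ell_j$ is a positive multiple of $\gamma(e)\wedge\gamma(f)$. So the Vandermonde formula gives:
\begin{enumerate}
\item[$(*)$] Take the vectors $\gamma(t)$ for some nodes $t$ other than the $e_\sigma$ and $f_\sigma$, and at most two vectors $\ell_j$ from each site. Order them along the real line, placing the $\ell_j$ in $[e,f]$ by increasing $j$. The resulting sequence is alternating.
\end{enumerate}
In particular, (i) holds.

For $r=(r_0,\dots,r_4)$ write $rx=\sum r_jx_j$. Given a triple $i<j<k$, let $r^{ijk}$ have the entries $k-j$, $-(k-i)$, $j-i$ in the positions $i,j,k$, and zeros elsewhere. Put $r^*=r^{234}-r^{012}=(-1,2,0,-2,1)$. For all these $r$ the vectors $\ell_j$ cancel in $rx$, and we get
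\[
r^{012}x=\eps^2\gamma(A),\qquad r^{234}x=\eps^2\gamma(A)+\eps^3\gamma(C),\qquad r^*x=\eps^3\gamma(C).
\]
If $r=r^{ijk}$ for one of the other eight triples, then
\[
rx=\eps(r_0-r_2+r_4)\gamma(B)+O(\eps^2).
\]
Here $r_0-r_2+r_4=\sum r_j|j-2|$ is positive, because the convex function $|j-2|$ is not affine on that triple. Thus, after division by a positive multiple of $\eps$, $\eps^2$ or $\eps^3$, each of these vectors $rx$ tends to $\gamma(B)$, $\gamma(A)$ or $\gamma(C)$, respectively, as $\eps\to0$.

Now let $U$ consist of $d+2$ vectors of the configuration. At each site let $J=\{j: x_j\in U\}$. If $|J|\leq2$, we keep these vectors. If $|J|\geq3$, we keep two of them, and replace the others by the $|J|-2$ rescaled vectors $rx$ listed in the second column of the following table.
\[
\begin{array}{c|c|c|c}
J & r & \text{limit nodes} & \text{signs on } J\\ \hline
ijk & r^{ijk} & \text{the label } X & (X,-X,X)\\
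0123 & r^{012},\ r^{123} & A,\ B & (A,-A,A,B)\\
0124 & r^{012},\ r^{124} & A,\ B & (A,-A,A,B)\\
1234 & r^{234},\ r^{123} & A,\ B & (B,A,-A,A)\\
0234 & r^{234},\ r^{023} & A,\ B & (B,A,-A,A)\\
0134 & r^{*},\ r^{013} & C,\ B & (-C,C,-C,C)\\
01234 & r^{*},\ r^{012},\ r^{123} & C,\ A,\ B & (-C,C,A,-C,C)
\end{array}
\]
Together with the frame points of $U$, this gives $d+2$ vectors in the span of $U$. Their limits form a sequence as in $(*)$. Hence, for small $\eps$, they span $\R^{d+1}$ and have a dependency $\nu$ whose coefficients alternate in sign and tend to nonzero limits.

Expanding $\nu$ in terms of $U$ gives a dependency $\lambda$ of $U$. At frame points, and at sites with $|J|\leq2$, the coefficients are unchanged. At a site with $|J|\geq3$, the vectors with the limit nodes $C$, $A$, $B$ contribute to $\lambda$ with the orders $\eps^{-3}$, $\eps^{-2}$, $\eps^{-1}$, while the two kept vectors contribute with the order $1$. So the sign of each coefficient is decided by the first $r$ in the table whose entry in that position is nonzero. The result is shown in the last column, where a letter stands for the sign of $\nu$ at that node.

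The limits of the two kept vectors are consecutive in $(*)$, so $\nu$ has opposite signs on them. The same holds for $B$ and $C$ when both occur. Comparing the last two columns, we see that at every site the signs of $\lambda$ and of $\nu$ have the same sum. Therefore $\lambda$ has no zero coefficients and is balanced. As $U$ spans $\R^{d+1}$, it has no other dependency. There are finitely many sets $U$, so for small $\eps$ the configuration is in general position, and Proposition \ref{balanced} applies.

Finally, let $U=\{x_i,x_j,x_k\}\cup S$ as in (ii). The limit of $\nu$ can be written as
\[
\gamma(X)+\mu\gamma(e)+\mu'\gamma(f)=\sum_{s\in S}c_s\gamma(s),
\]
and then the signs on $J$ are $(+,-,+)$. Apply to this relation the linear function given by the polynomial $L^S_s(t)(t-e)(t-f)$, which has degree $d$. We obtain
\[
L^S_s(X)(X-e)(X-f)=c_s(s-e)(s-f).
\]
Neither $X$ nor $s$ lies in $[e,f]$, so $c_s$ has the sign of $L^S_s(X)$. This proves (ii).
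\end{proof}

\section{Round sets}

We need only one property of the sphere, namely that it leaves its tangent hyperplanes at a quadratic rate.

\begin{df}\label{round}
Let $\kappa\geq1$. A set $\Sigma\subseteq\R^d$ is \emph{$\kappa$-round} if for every $v\in\Sigma$ there is an affine function $G_v$ such that
\[
\kappa^{-1}|v-w|^2\leq G_v(w)\leq\kappa|v-w|^2\qquad\text{for all } w\in\Sigma.
\]
\end{df}

\begin{exm}\label{sphere}
A sphere is $1$-round, since $|v-w|^2=2\langle v-o,v-w\rangle$ for any two of its points, where $o$ is the center. More generally, let $\Sigma$ be the boundary of a convex body, of class $C^2$ and with positive Gaussian curvature. On $\Sigma$, let $G_v$ be the distance from the tangent hyperplane at $v$. By Taylor's formula and compactness, $\Sigma$ is $\kappa$-round for some $\kappa$.
\end{exm}

Given three distinct points $a,b,y$, we measure the size of a point $w$ by
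\[
\theta(w)=\theta_{a,b,y}(w)=\frac{|w-a|^2}{|y-a|^2}+\frac{|w-b|^2}{|y-b|^2}.
\]
The symbol $\equiv$ denotes equality in $\R^{d+1}$ modulo the span of $a$ and $b$.

\begin{lm}\label{ptolemy}
Let $a,b,y$ be distinct points of a $\kappa$-round set $\Sigma$. If $y\equiv\sum c_w w$, where $w$ runs over a finite subset of $\Sigma$, then $\sum|c_w|\,\theta(w)\geq\kappa^{-6}$.
\end{lm}

\begin{proof}
The linear function
\[
h=\frac{G_y(a)}{G_b(a)}\,G_b+\frac{G_y(b)}{G_a(b)}\,G_a-G_y
\]
vanishes at $a$ and $b$. Put $M=|y-a|^2|y-b|^2/|a-b|^2$. At a point $w\in\Sigma$, the sum of the first two terms of $h$ lies between $\kappa^{-3}M\theta(w)$ and $\kappa^3M\theta(w)$. Ptolemy's inequality
\[
|y-w|\,|a-b|\leq|y-a|\,|w-b|+|y-b|\,|w-a|
\]
gives $0\leq G_y(w)\leq2\kappa M\theta(w)$. Hence $|h(w)|\leq2\kappa^3M\theta(w)$. Since $\theta(y)=2$ and $G_y(y)=0$, we also have $h(y)\geq2\kappa^{-3}M$. The claim now follows from $h(y)=\sum c_wh(w)$.
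\end{proof}

\subsection{One site in a round set}

Fix a site of a realization, and let $a=x_1$, $b=x_3$. If $S\subseteq Z$ has $d-1$ elements, then $S\cup\{a,b\}$ is a basis of $\R^{d+1}$. So every vector $w$ has unique coordinates $w_s$ with $w\equiv\sum_{s\in S}w_s\,s$.

Let $y\in S$ and $y'\in Z\setminus S$. We call $(S,y,y')$ \emph{admissible} if no element of $S$ lies between $y$ and $y'$ on the real line. In this case $y$ and $y'$ have opposite signs in the circuit on $S\cup\{y',a,b\}$, by (i). Therefore $y'_y>0$, and we put
\[
\rho_s=\frac{|y'_s|}{y'_y}\qquad(s\in S\setminus\{y\}).
\]
These numbers tell how far $y'$ is from $y$, as seen from the line through $a$ and $b$. We say that the site \emph{guards} $(S,y,y')$ if $B$ lies between $y$ and $y'$, and $L^S_y(A)<0$.

\begin{prop}\label{onesite}
Suppose that a realization lies in a $\kappa$-round set. If a site guards an admissible triple $(S,y,y')$, then at this site
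\[
\sum_{s\in S\setminus\{y\}}\rho_s\,\theta_{a,b,y}(s)\ \geq\ \frac1{2\kappa^8}.
\]
\end{prop}

\begin{proof}
Denote the sum by $\eta$, and put $v=-x_2$. Let $w$ be one of the vectors $x_0$, $v$, $x_4$. The triples $013$, $123$ and $134$ have the label $B$. So, by (ii), the coordinate $w_s$ has the sign of $L^S_s(B)$, and this remains true if $S$ is replaced by any other set of $d-1$ frame points. In particular, $w_y>0$. We claim that
\begin{equation}\label{cone}
|w_s|\leq\rho_s\,w_y\qquad\text{for all } s\in S\setminus\{y\}.
\end{equation}
Indeed, expand $w$ with respect to $(S\setminus\{s\})\cup\{y'\}$. In this set $y$ and $y'$ are the two neighbors of $B$, so their coefficients $\alpha$ and $\alpha'$ are positive. Returning to $S$, we find $w_s=\alpha'y'_s$ and $w_y=\alpha+\alpha'y'_y$. This gives \eqref{cone}.

The triple $012$ has the label $A$. By (ii) there is a relation
\begin{equation}\label{kink}
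\lambda x_0-\mu a+x_2=\sum_{s\in S}c_s\,s
\end{equation}
with $\lambda>0$ and $c_y<0$. Here $c_s=\lambda(x_0)_s-v_s$ for all $s$, so $\lambda(x_0)_y<v_y$. For $s\neq y$, the numbers $\lambda(x_0)_s$ and $v_s$ have the same sign, and by \eqref{cone} both are at most $\rho_sv_y$ in absolute value. Hence $|c_s|\leq\rho_sv_y$. Apply $G_a$ to \eqref{kink}. Since $G_a(a)=0$, $G_a(x_0)\geq0$ and $c_yG_a(y)\leq0$, we get
\[
G_a(x_2)\leq v_y\sum_{s\neq y}\rho_s\,G_a(s).
\]
The triple $234$ gives the same inequality with $b$ in place of $a$. Together they imply $\theta(x_2)\leq\kappa^2v_y\eta$.

On the other hand, the definition of the coordinates of $v$ shows that
\[
y\equiv-\frac1{v_y}\,x_2-\sum_{s\neq y}\frac{v_s}{v_y}\,s.
\]
By Lemma \ref{ptolemy} and \eqref{cone}, we conclude that $\kappa^{-6}\leq\theta(x_2)/v_y+\eta\leq2\kappa^2\eta$.
\end{proof}

\section{Realizations with many sites}

The sum in Proposition \ref{onesite} depends on the site. We now look for a long run of sites on which it varies only by a bounded factor.

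\begin{df}\label{standard}
The \emph{gaps} of a frame $Z$ are the components of $\R\setminus Z$. A scheme is an \emph{$(m,R)$-scheme} if $|Z|=m$ and its sites are divided into $R$ consecutive \emph{blocks} with the following property. For every ordered pair of gaps, each block has exactly one site with $A$ in the first gap and $B$ in the second.
\end{df}

Such schemes exist for all $m$ and $R$, and their realizations have $m+5R(m+1)^2$ points.

\begin{rmk}\label{guard}
Every admissible triple $(S,y,y')$ is guarded by some site of every block. Indeed, there is a gap between $y$ and $y'$. There is also a gap on which $L^S_y$ is negative, since $L^S_y$ changes sign at each element of $S\setminus\{y\}$.
\end{rmk}

For a site $\sigma$ of a realization and a set $S$ of $d-1$ frame points, put
\[
D_\sigma(S)=|\det(S,a_\sigma,b_\sigma)|.
\]
Two such sets are \emph{adjacent} if they differ in exactly one element.

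\begin{lm}\label{monotone}
If $S$ and $S'$ are adjacent, then $D_\sigma(S)/D_\sigma(S')$ is a monotone function of $\sigma$.
\end{lm}

\begin{proof}
Write $S=F\cup\{s\}$ and $S'=F\cup\{s'\}$, and use brackets for determinants. For distinct points $u,w$ among the $a_\sigma$ and $b_\sigma$, put $q(u,w)=[F,s,u,w]/[F,s',u,w]$. This function is symmetric, and by (i) its sign is constant. The three-term Grassmann--Pl\"ucker relation gives
\[
q(u,w)-q(u',w)=\pm\frac{[F,w,s,s']\,[F,w,u,u']}{[F,s',u,w]\,[F,s',u',w]},
\]
with a sign that does not depend on the points. By (i), the comparison of $|q(u,w)|$ with $|q(u',w)|$ is therefore the same as for points of the moment curve taken in the same order. There $|q(u,w)|$ is a constant multiple of
\[
\frac{u-s}{u-s'}\cdot\frac{w-s}{w-s'},\qquad u,w>\max(s,s').
\]
This is increasing in both variables or decreasing in both. For $\sigma<\tau$, pass from $(a_\sigma,b_\sigma)$ to $(a_\sigma,b_\tau)$ and then to $(a_\tau,b_\tau)$.
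\end{proof}

The \emph{cross-ratios} of a matrix $M$ with positive entries are the numbers
\[
\frac{M_{ij}M_{i'j'}}{M_{ij'}M_{i'j}},\qquad i<i',\ j<j'.
\]

\begin{lm}\label{rank}
Let $M$ be a positive matrix of rank at most $d+1$, with at least $d+2$ rows and at least $(d+3)!$ columns. Then its cross-ratios are neither all greater than $2$ nor all less than $1/2$.
\end{lm}

\begin{proof}
Reversing the order of the columns exchanges the two cases, so suppose that all cross-ratios exceed $2$. Take $d+2$ rows, and $d+2$ columns spaced $(d+2)!$ apart. Cross-ratios multiply along consecutive columns, so those of this submatrix exceed $(d+2)!$. In the expansion of its determinant, swapping an inverted pair of a permutation increases the absolute value of the term by more than this factor. Hence the diagonal term exceeds all the others together, and the determinant is nonzero. This contradicts the bound on the rank.
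\end{proof}

We will use the product Ramsey theorem \cite[Section 5.1]{GRS} in the following form. Given a number of colors and integers $k_1,k_2$, let $m$ and $R$ be large enough. Color the pairs consisting of a $2$-subset of an $R$-set and a $d$-subset of an $m$-set. Then there are a $k_1$-subset of the first set and a $k_2$-subset of the second on which the coloring is constant.

\begin{prop}\label{stable}
For every $k$ there are $m$ and $R$ with the following property. If a realization of an $(m,R)$-scheme lies in a $\kappa$-round set, then there are a set $Y\subseteq Z$ with $|Y|=k$ and a block such that, for any two sites $\sigma,\tau$ of this block,
\begin{enumerate}
\item[(a)] $\dfrac{D_\sigma(S)}{D_\sigma(S')}\leq4^{d-1}\dfrac{D_\tau(S)}{D_\tau(S')}$ for all adjacent $S,S'\subseteq Y$;
\smallskip
\item[(b)] $\dfrac{G_s(w)}{G_{s'}(w)}\leq8\,\dfrac{G_s(a_\tau)}{G_{s'}(a_\tau)}$ for all $s,s'\in Y$ and $w\in\{a_\sigma,b_\sigma\}$.
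\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $k\geq(d+3)!$. Write $D_r$ and $a_r$ for $D_\sigma$ and $a_\sigma$, where $\sigma$ is the first site of the block number $r$. To blocks $r<r'$ and a set $T=\{t_1<\dots<t_d\}\subseteq Z$ we assign the $d$ numbers
\[
\frac{D_r(T\setminus\{t_{i+1}\})\,D_{r'}(T\setminus\{t_i\})}{D_r(T\setminus\{t_i\})\,D_{r'}(T\setminus\{t_{i+1}\})}\quad(1\leq i\leq d-1),
\qquad
\frac{G_{t_1}(a_r)\,G_{t_2}(a_{r'})}{G_{t_2}(a_r)\,G_{t_1}(a_{r'})}.
\]
The color records, for each of them, whether it lies below, in, or above the interval $[1/2,2]$. For large $m$ and $R$ the color is constant on a set $I$ of $dk^2+2$ blocks and a set $Y'$ of $k+d$ frame points. Let $Y$ consist of the first $k$ elements of $Y'$.

We claim that on $I$ and $Y'$ all $d$ numbers lie in $[1/2,2]$. For the $i$-th number, $i\leq d-1$, let $F$ consist of the first $i-1$ and the last $d-1-i$ elements of $Y'$. Consider the matrix $D_r(F\cup\{t\})$, with $r\in I$ and $t\in Y'\setminus F$. By (i), the determinants in this matrix all have the same sign. They are linear in $t\in\R^{d+1}$, so the rank is at most $d+1$. Its cross-ratios are instances of the $i$-th number, and Lemma \ref{rank} applies. For the last number use the matrix $G_t(a_r)$, with $r\in I$ and $t\in Y$, in the same way.

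As to (a), fix $r<r'$ in $I$. By the claim, $D_r(S)/D_{r'}(S)$ changes by a factor of at most $2$ when one element of $S$ moves within $Y'$ without passing another element of $S$. Every $S$ can be turned into the set of the first $d-1$ elements of $Y'$ by at most $d-1$ such moves. Hence $D_r(S)/D_r(S')$ and $D_{r'}(S)/D_{r'}(S')$ differ by a factor of at most $4^{d-1}$. By Lemma \ref{monotone}, (a) holds for all sites lying between the first sites of the blocks $r$ and $r'$. So it holds in every block of $I$ except possibly the last.

As to (b), for distinct $s,s'\in Y$ let $c(s,s')$ be the maximum of $G_s(a_r)/G_{s'}(a_r)$ over $r\in I$. By the claim, $c(s,s')\,c(s',s)\leq2$. The linear function
\[
G_s-2c(s,s')\,G_{s'}
\]
is negative at all points $a_r$, $r\in I$. These points cut out $dk^2+1$ intervals of the sequence in (i). At most $d$ of the intervals contain a point where the function is nonnegative. Otherwise there would be $d+2$ points of the sequence on which it is alternately negative and nonnegative, and applying it to their alternating dependency could not give zero.

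There are fewer than $k^2$ ordered pairs $(s,s')$, so on some interval all these functions are negative. For any two points $w,w'$ of this interval,
\[
\frac{G_s(w)}{G_{s'}(w)}\cdot\frac{G_{s'}(w')}{G_s(w')}\leq4\,c(s,s')\,c(s',s)\leq8.
\]
If the interval starts at $a_r$, then it contains $a_\sigma$ and $b_\sigma$ for all sites of the block $r$. This block satisfies both (a) and (b).
\end{proof}

\section{Non-inscribable neighborly polytopes}

We return to Problem \ref{GPP}.

\begin{thm}\label{main}
Let $d\geq4$ be even and let $\kappa\geq1$. There is a number $N$ such that, for every $n\geq N$, some neighborly $d$-polytope $P$ with $n$ vertices has the following property. If $Q\subseteq\R^d$ is combinatorially equivalent to $P$, then every $\kappa$-round set misses at least $\lfloor n/N\rfloor$ vertices of $Q$.
\end{thm}

The proof needs one more lemma, which produces the close pair of frame points. It uses the standard device of a basis of maximal determinant.

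\begin{lm}\label{close}
For any $c,\xi\in(0,1/2]$ there is a number $k$ with the following property. Let $Y\subseteq\R$ have $k$ elements, and let $u_s$, $s\in Y$, be vectors in a space of dimension $d-1$, any $d-1$ of which form a basis. Suppose that each $u_s$ has, in each of these bases, a coordinate of absolute value at least $c$. Then there is an admissible triple $(S,y,y')$ in $Y$ such that
\[
u_{y'}=\sum_{s\in S}\beta_su_s,\qquad\beta_y\geq\tfrac12,\qquad|\beta_s|\leq\xi\ \text{ for } s\neq y.
\]
\end{lm}

\begin{proof}
Choose $T\subseteq Y$ with $|T|=d-1$ for which the determinant of the vectors $u_t$, $t\in T$, has the largest absolute value. By Cramer's rule, all coordinates of all $u_s$ in this basis lie in $[-1,1]$. The set $\R\setminus T$ has $d$ components. So, if $k$ is large, there are distinct $y,y'\in Y$ in the same component such that corresponding coordinates of $u_y$ and $u_{y'}$ differ by at most $c\xi/d$.

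Pick $t\in T$ at which the coordinate of $u_y$ has absolute value at least $c$, and put $S=(T\setminus\{t\})\cup\{y\}$. Then $(S,y,y')$ is admissible. In the basis given by $S$, the old basis vectors have coordinates of absolute value at most $1/c$. Hence those of $u_{y'}-u_y$ have absolute value at most $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
c=\frac1{16\,d\,\kappa^8},\qquad\xi=\frac1{20\,d\,4^d\kappa^{10}}.
\]
Take $k\geq d+2$ as in Lemma \ref{close}, and then $m$ and $R$ as in Proposition \ref{stable}. We first show that no realization of an $(m,R)$-scheme lies in a $\kappa$-round set.

Suppose that one does. Let $Y$ and the block be given by Proposition \ref{stable}. Fix a site $\tau$ of this block, and put $\omega(s)=G_s(a_\tau)$. By Definition \ref{round} and (b), every site $\sigma$ of the block satisfies
\begin{equation}\label{weights}
\theta_{a_\sigma,b_\sigma,y}(s)\leq16\kappa^2\,\frac{\omega(s)}{\omega(y)}\qquad\text{for all } s,y\in Y.
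\end{equation}
Let $u_s$ be the class of the vector $s/\omega(s)$ modulo the span of $a_\tau$ and $b_\tau$. If $u_y=\sum_t\alpha_tu_t$ is an expansion in a basis of such vectors, then $y\equiv\sum_t\alpha_t\frac{\omega(y)}{\omega(t)}\,t$ at the site $\tau$. Lemma \ref{ptolemy} and \eqref{weights} give $16\kappa^2\sum|\alpha_t|\geq\kappa^{-6}$, so some $|\alpha_t|$ is at least $c$.

Thus Lemma \ref{close} applies, and yields an admissible triple $(S,y,y')$ in $Y$. Write $\rho_s(\sigma)$ for its numbers $\rho_s$ at the site $\sigma$. Then
\[
\rho_s(\tau)=\frac{|\beta_s|}{\beta_y}\cdot\frac{\omega(y)}{\omega(s)}\leq2\xi\,\frac{\omega(y)}{\omega(s)}.
\]
By Cramer's rule,
\[
\rho_s(\sigma)=\frac{D_\sigma\bigl((S\setminus\{s\})\cup\{y'\}\bigr)}{D_\sigma\bigl((S\setminus\{y\})\cup\{y'\}\bigr)}.
\]
The two sets here are adjacent, so (a) gives $\rho_s(\sigma)\leq4^{d-1}\rho_s(\tau)$. Combining these estimates with \eqref{weights}, we obtain for every site $\sigma$ of the block
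\[
\sum_{s\in S\setminus\{y\}}\rho_s(\sigma)\,\theta_{a_\sigma,b_\sigma,y}(s)\leq d\cdot4^{d-1}\cdot2\xi\cdot16\kappa^2=\frac2{5\kappa^8}<\frac1{2\kappa^8}.
\]
By Remark \ref{guard}, one of these sites guards $(S,y,y')$. This contradicts Proposition \ref{onesite}.

Now let $N=m+5R(m+1)^2$ and $n\geq N$. Form a single scheme from $\lfloor n/N\rfloor$ disjoint $(m,R)$-schemes and $n-N\lfloor n/N\rfloor$ further frame points. To do so, choose all frame points first, and then distinct nodes $A_\sigma,B_\sigma$ in the prescribed gaps. Place each $C_\sigma$ immediately after $B_\sigma$, and the pairs $e_\sigma,f_\sigma$ to the right of all these nodes. By Proposition \ref{construction}, this scheme is realized by the vertices of a neighborly $d$-polytope $P$ with $n$ vertices.

If $Q$ is combinatorially equivalent to $P$, then $Q$ is neighborly too. By Theorem \ref{rigid} its vertices have the same circuits, so they realize the same scheme. They therefore contain $\lfloor n/N\rfloor$ disjoint realizations of $(m,R)$-schemes. A $\kappa$-round set misses at least one point of each.
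\end{proof}

\begin{cor}\label{answer}
For every even $d\geq4$ and all sufficiently large $n$, there is a neighborly $d$-polytope with $n$ vertices that is not inscribable. In particular, there is a simplicial $4$-polytope with a complete graph that is not inscribable.
\end{cor}

\begin{cor}\label{bodies}
Let $d\geq4$ be even, and let $K\subseteq\R^d$ be a convex body whose boundary is of class $C^2$ and has positive Gaussian curvature. Then some neighborly $d$-polytope is not combinatorially equivalent to any polytope with all vertices on the boundary of $K$.
\end{cor}

Both statements follow from Theorem \ref{main} and Example \ref{sphere}. Some condition on $K$ is necessary, since Ivanov constructed a convex body in which every combinatorial type of $d$-polytope can be inscribed, see \cite[Section 4]{PZ}.

\begin{cor}\label{delaunay}
For every even $d\geq4$ there is a regular triangulation of a point set in $\R^{d-1}$ in which any $d/2$ points span a simplex, and which is not isomorphic to the Delaunay triangulation of any generic point set in $\R^{d-1}$.
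\end{cor}

\begin{proof}
Take $P$ from Corollary \ref{answer} and a vertex $v$ of $P$. Let $\Delta$ be the complex of faces of $P$ that do not contain $v$. Any $d/2$ vertices of $\Delta$ span a simplex, and the boundary complex of $P$ is $\Delta\cup(v*\partial\Delta)$. Send a hyperplane that touches $P$ only at $v$ to infinity. Projection from $v$ then realizes $\Delta$ as a regular triangulation in $\R^{d-1}$.

Suppose that $\Delta$ is isomorphic to the Delaunay triangulation of a generic point set. Lift this set to a sphere by inverse stereographic projection and add the center of projection. The convex hull is an inscribed polytope with boundary complex $\Delta\cup(v*\partial\Delta)$, see \cite{Br,GZ}. This contradicts the choice of $P$.
\end{proof}

\begin{rmk}
The number $N$ comes from Ramsey's theorem and is very large. We do not know the size of a smallest non-inscribable neighborly $4$-polytope; by \cite{Fi} it has at least $12$ vertices. Our proof relies on Theorem \ref{rigid}, and we make no claim about odd dimensions.
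\end{rmk}

\begin{thebibliography}{99}

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, \emph{Oriented Matroids}, second edition, Cambridge University Press, 1999.

\bibitem{Br} K. Q. Brown, \emph{Voronoi diagrams from convex hulls}, Inform. Process. Lett. \textbf{9} (1979), 223--228.

\bibitem{CP} H. Chen and A. Padrol, \emph{Scribability problems for polytopes}, European J. Combin. \textbf{64} (2017), 1--26; arXiv:1508.03537.

\bibitem{DLL} J. Doolittle, J.-P. Labb\'e, C. E. M. C. Lange, R. Sinn, J. Spreer and G. M. Ziegler, \emph{Combinatorial inscribability obstructions for higher-dimensional polytopes}, Mathematika \textbf{66} (2020), 927--953; arXiv:1910.05241.

\bibitem{Fi} M. Firsching, \emph{Realizability and inscribability for simplicial polytopes via nonlinear optimization}, Math. Program. \textbf{166} (2017), 273--295; arXiv:1508.02531.

\bibitem{GP} B. Gonska and A. Padrol, \emph{Neighborly inscribed polytopes and Delaunay triangulations}, Adv. Geom. \textbf{16} (2016), 349--360; arXiv:1308.5798.

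\bibitem{GZ} B. Gonska and G. M. Ziegler, \emph{Inscribable stacked polytopes}, Adv. Geom. \textbf{13} (2013), 723--740; arXiv:1111.5322.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{HRS} C. D. Hodgson, I. Rivin and W. D. Smith, \emph{A characterization of convex hyperbolic polyhedra and of convex polyhedra inscribed in the sphere}, Bull. Amer. Math. Soc. \textbf{27} (1992), 246--251.

\bibitem{Pa} A. Padrol, \emph{Many neighborly polytopes and oriented matroids}, Discrete Comput. Geom. \textbf{50} (2013), 865--902; arXiv:1202.2810.

\bibitem{PZ} A. Padrol and G. M. Ziegler, \emph{Six topics on inscribable polytopes}, in: Advances in Discrete Differential Geometry, Springer, 2016, 407--419; arXiv:1511.03458.

\bibitem{Sh} I. Shemer, \emph{Neighborly polytopes}, Israel J. Math. \textbf{43} (1982), 291--314.

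\bibitem{St} E. Steinitz, \emph{\"Uber isoperimetrische Probleme bei konvexen Polyedern}, J. Reine Angew. Math. \textbf{159} (1928), 133--143.

\bibitem{Stu} B. Sturmfels, \emph{Neighborly polytopes and oriented matroids}, European J. Combin. \textbf{9} (1988), 537--546.

\end{thebibliography}

\end{document}
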